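\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}

\title[Geodesics on ALE K\"ahler manifolds by second differences]
{$\C^{1,1}$ geodesics on asymptotically locally Euclidean K\"ahler manifolds by second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's theorem that two K\"ahler potentials on an asymptotically locally Euclidean (ALE) K\"ahler manifold are joined by a geodesic of global $\C^{1,1}$ regularity. The second differences of the Perron envelope are estimated directly, by comparison with explicit competitors. No approximating equation is solved and no elliptic regularity theory is applied to the geodesic equation. In the space directions the estimate depends only on the $\C^{1,1}$ norms of the two potentials. An example shows that these norms cannot control the remaining second derivatives.
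\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of geodesics between K\"ahler potentials on an ALE manifold. A complete K\"ahler manifold $(X,J,g)$ of complex dimension $n\geq2$ is called ALE if the complement of a compact set is diffeomorphic to $(\CC^n\setminus B_R)/G$, for a finite group $G\subset U(n)$ acting freely on the sphere, in such a way that
\[
 |\nabla_{g_0}^k(g-g_0)|_{g_0}=O(r^{-\tau-k}),\qquad k\geq0 .
\]
Here $g_0$ is the Euclidean metric, $r$ is the Euclidean radius and $\tau>n-1$. Let $\omega$ be the K\"ahler form and $dd^c=i\partial\overline\partial$. For $\gamma>0$, let $\HH_{-\gamma}(\omega)$ consist of the smooth functions $\psi$ such that $\omega+dd^c\psi>0$ and, for some constant $c$, $|\nabla^k_{g_0}(\psi-c)|_{g_0}=O(r^{-\gamma-k})$ for all $k\geq 0$.

Let $\Sigma=[0,1]\times(\RR/2\pi\ZZ)$, with holomorphic coordinate $w=t+is$. We regard functions on $X\times[0,1]$ as functions on $X\times\Sigma$ independent of $s$, and keep the letter $\omega$ for the pull-back of $\omega$ to a product. By Semmes \cite{Se} and Donaldson \cite{Do}, a geodesic from $\psi_0$ to $\psi_1$ is a function $\Phi(x,t)$ satisfying
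\begin{equation}\label{geo}
 (\omega+dd^c\Phi)^{n+1}=0,\qquad \omega+dd^c\Phi\geq0,\qquad \Phi(\cdot,\nu)=\psi_\nu\quad(\nu=0,1).
\end{equation}

For compact $X$, Chen \cite{Ch} solved \eqref{geo} with bounded $dd^c\Phi$. B\l ocki \cite{Bl2} bounded the real Hessian under nonnegative bisectional curvature, and Chu--Tosatti--Weinkove \cite{CTW} did so in general. The examples of Lempert--Vivas \cite{LV} and Darvas--Lempert \cite{DL} rule out $\C^2$ regularity. The ALE case is due to Yao \cite[Theorem A]{Y1}; see also the sequel \cite{Y2}, which identifies the solution with an upper envelope. Yao's proof follows the compact one. It solves the nondegenerate $\varepsilon$-geodesic equations by the continuity method, using Schauder theory and interior and boundary $\C^{2,\alpha}$ estimates. It requires a maximum principle at infinity, the gradient estimate of \cite{Bl1}, a boundary Hessian estimate, a Laplacian estimate and the largest eigenvalue computation of \cite{CTW}. Our purpose is to prove the theorem without this apparatus.

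Given $\psi_0,\psi_1\in\HH_{-\gamma}(\omega)$, put
\[
 \Psi=(1-t)\psi_0+t\psi_1,\qquad \underline\Phi=\Psi+At(t-1),\qquad \Theta_\Psi=\omega+dd^c\underline\Phi ,
\]
where $A>0$ is any constant such that $\Theta_\Psi>0$ on $X\times\Sigma$; all large $A$ qualify. Since $dd^c\Psi\to0$ at infinity, there is $\kappa>0$ with
\begin{equation}\label{kappa}
 \Theta_\Psi\geq\kappa\,(\omega+i\,dw\wedge d\overline w).
\end{equation}

\begin{mtheorem}\label{main}
Let $X$ be an ALE K\"ahler manifold, $\gamma>0$ and $\psi_0,\psi_1\in\HH_{-\gamma}(\omega)$. Then \eqref{geo} has a solution $\Phi\in\C^{1,1}(X\times\Sigma)$, and
\begin{align}
 \sup_{X\times\Sigma}\big(|\Phi|+|\dot\Phi|+|\nabla_X\Phi|_\omega+|\nabla_X^2\Phi|_\omega\big)&\leq C_1,\label{space}\\
 \sup_{X\times\Sigma}\big(|\Phi|+|\nabla_{\Theta_\Psi}\Phi|_{\Theta_\Psi}+|\nabla^2_{\Theta_\Psi}\Phi|_{\Theta_\Psi}\big)&\leq C_2.\label{full}
\end{align}
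Here $\nabla_X$ is the connection of $\omega$ in the $X$ directions. The constant $C_1$ depends only on $(X,\omega)$ and the norms $\|\psi_\nu\|_{\C^{1,1}(X,\omega)}$. The constant $C_2$ depends only on $(X,\omega)$, $A$, $\kappa$ and the norms $\|\psi_\nu\|_{\C^3(X,\omega)}$.
\end{mtheorem}

There is one difference from \cite[Theorem A]{Y1}. That statement lists only $(X,\omega)$ and the $\C^{1,1}$ norms as the data for the constant in \eqref{full}, although the estimates in \cite[Sections 4--5]{Y1} also depend on the geometry of $\Theta_\Psi$, including its curvature. We do not prove the bound with the shorter list of data, because it is false.

\begin{mtheorem}\label{example}
On flat $\CC^n$ there is a sequence of pairs of smooth potentials, constant outside a fixed compact set, uniformly bounded in $\C^{1,1}$ and with uniformly positive K\"ahler forms, whose geodesics satisfy $\|\Phi_{z_1\overline w}\|_{L^\infty}\to\infty$.
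\end{mtheorem}

Along this sequence $A$ and $\kappa$ can be kept fixed. So the Hessian is unbounded both for $\Theta_\Psi$ and for the product metric.

The proof of Theorem \ref{main} occupies Sections \ref{secenv}--\ref{sectime}. We define $\Phi$ as an upper envelope and follow the method of Bedford--Taylor \cite{BT}: an average of two opposite translates of $\Phi$, slightly lowered, is again a competitor, and this bounds second differences. The method has needed global holomorphic vector fields. Berman \cite{Be} found them on the total space of a line bundle and obtained \eqref{space} for integral classes on compact manifolds. Di Nezza--Rashkovskii \cite{DR} prove an interior estimate in the space variables on the ball.

In Section \ref{secspace} we use no global vector fields. We maximize the average of $\Phi$ over all pairs of points near $x$, with a penalty of the kind used by Ishii--Lions \cite{IL} to prove semiconcavity. The new step is to multiply the penalty by a high power of the value being defined. A holomorphic dilation of the pair then lets this weight absorb all curvature errors. This is related to the use of a complex dilation parameter and a variable radius in the Kiselman--Legendre transform of Demailly \cite{De} and Berman--Demailly \cite{BD}, which concerns the complex Hessian.

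Section \ref{sectime} treats the time direction with two local barriers. They are finite difference counterparts of the tangential-normal and double normal estimates in \cite{CKNS,Ch}. Decay at infinity serves only to give bounded geometry, finite norms and \eqref{kappa}, so the same proof covers compact $X$. Theorem \ref{example} is proved in Section \ref{secexample} and is not used elsewhere. We do not address the results of \cite{Y1} on $\varepsilon$-geodesics and Ricci curvature.

\section{The upper envelope and the estimate up to $\C^0$}\label{secenv}

Besides textbook properties of plurisubharmonic (psh) and Lipschitz functions, the proof of Theorem \ref{main} uses two facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 9]{WY} Suppose a complete K\"ahler manifold has positive injectivity radius, and its curvature tensor is bounded together with each covariant derivative. Then every point is the center of a holomorphic chart onto $\{|x|<3\}\subset\CC^n$ in which the metric is equivalent to the Euclidean one and its coefficients have bounded derivatives of each order, with constants independent of the point.
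\item[(F2)] \cite[Proposition 1.3]{EGZ} Let $\chi$ be a smooth closed real $(1,1)$-form. A bounded upper semicontinuous (usc) function $v$ is $\chi$-psh if and only if $\chi+dd^cq\geq0$ at $o$ whenever $q$ is $\C^2$, $q\geq v$ near $o$ and $q(o)=v(o)$.
\end{itemize}

An ALE manifold satisfies the hypotheses of (F1). From now on a \emph{chart} is one of these charts, and we identify points with their coordinates.

Adding one constant to both potentials, we may assume $1\leq\psi_\nu\leq B$, where $B$ depends only on the original sup norms. Let $\FF$ be the family of bounded usc functions $v$ on $X\times[0,1]$ that are $\omega$-psh in the interior of $X\times\Sigma$ and satisfy $v(\cdot,\nu)\leq\psi_\nu$. Define
\[
 \Phi=\sup_{v\in\FF}v .
\]
Each $v\in\FF$ is subharmonic in $w$, hence convex in $t$, so $v\leq\Psi$. The usc regularization of $\Phi$ is therefore at most $\Psi$ and belongs to $\FF$. Thus $\Phi\in\FF$.

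Let $M=\sup|\psi_1-\psi_0|$. The functions $1$ and $\underline\Phi$ belong to $\FF$, as do Berndtsson's barriers $\psi_0-Mt$ and $\psi_1-M(1-t)$ \cite{Bn}. Hence $\Phi(\cdot,\nu)=\psi_\nu$ and, using convexity in $t$ for the last inequality,
\begin{equation}\label{c0}
 1\leq\Phi\leq B,\qquad 0\leq\Phi-\underline\Phi\leq At(1-t),\qquad |\Phi(x,t)-\Phi(x,t')|\leq M|t-t'| .
\end{equation}

\begin{lem}\label{compare}
Let $D\subset X\times(0,1)$ be open. Let $v$ be bounded and usc on $\overline D$, and $\omega$-psh over $D$. If $v\leq\Phi$ on $\overline D\setminus D$, then $v\leq\Phi$ on $D$.
\end{lem}

\begin{proof}
By the gluing property of psh functions, the function equal to $\max(v,\Phi)$ on $D$ and to $\Phi$ elsewhere belongs to $\FF$.
\end{proof}

\section{Estimate up to $\C^{1,1}$ in the space directions}\label{secspace}

Fix $\rho\in(0,1]$ with $2\sqrt\rho$ less than the injectivity radius. Call a triple $(x,y_+,y_-)$ \emph{admissible} if, for some $a,b\in T_xX$,
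\[
 y_\pm=\exp_x(b\pm a),\qquad P(x,y_+,y_-):=\big(|a|^4+|b|^2\big)^{1/2}\leq\rho .
\]
The vectors $a,b$ depend smoothly on the triple. So $P$ is continuous, and it is smooth away from its zero set $\{x=y_+=y_-\}$.

We first show that a triple can be moved and dilated holomorphically, almost as in flat space. Let $\sigma$ be a coordinate on $\CC$ and $\eta=i\,d\sigma\wedge d\overline\sigma$.

\begin{lem}\label{dilate}
There are $\rho>0$ and $C_0\geq1$, depending only on $(X,\omega)$, with the following property. For each admissible triple $(x_0,y_+,y_-)$ with $0<P<\rho$, there are holomorphic maps $Y_\pm(x,\sigma)$ from a neighborhood of $(x_0,0)$ in $X\times\CC$ to $X$, with $Y_\pm(x_0,0)=y_\pm$, such that
\[
 \ell=\log P(x,Y_+,Y_-)\quad\text{and}\quad \widehat\omega=\tfrac12(Y_+^*\omega+Y_-^*\omega)
\]
satisfy at $(x_0,0)$
\begin{gather}
 |\ell_\sigma|\geq\tfrac12,\qquad i\,\partial_x\ell\wedge\overline\partial_x\ell\leq C_0\,\omega,\label{d1}\\
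 dd^c\ell\leq C_0\big(\omega+\sqrt P\,\eta\big),\qquad \widehat\omega\leq\omega+C_0P(\omega+\eta).\label{d2}
\end{gather}
\end{lem}

\begin{proof}
Work in the chart centered at $x_0$. For $|x|\leq1$ and small $\xi$, the map $(x,\xi)\mapsto\exp_x^{-1}(x+\xi)$ has uniformly bounded derivatives of each order, and the geodesic equation of $g$ gives
\begin{equation}\label{log}
 \exp_x^{-1}(x+\xi)=\xi+\tfrac12\Gamma_x(\xi,\xi)+O(|\xi|^3).
\end{equation}
The Christoffel form $\Gamma_x$ is \emph{complex} bilinear, because $g$ is K\"ahler.

Write $y_\pm=\pm\lambda\alpha+\lambda^2\beta$ with $\lambda>0$ and $|\alpha|^4+|\beta|^2=1$ in the Euclidean norm. The number $\lambda$ is uniformly small if $\rho$ is small. Set
\[
 Y_\pm(x,\sigma)=x\pm\lambda e^\sigma\alpha+\lambda^2e^{2\sigma}\beta .
\]
We now treat $\lambda$ as a real parameter and apply Taylor's formula in $\lambda$. The error terms below are uniform in $x_0,\alpha,\beta$, and their first two derivatives in $(x,\sigma)$ obey the same bounds. By \eqref{log}, the vectors of the triple $(x,Y_+,Y_-)$ are
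\[
 a=\lambda\big(e^\sigma\alpha+O(\lambda)\big),\qquad
 b=\lambda^2\Big(e^{2\sigma}\big(\beta+\tfrac12\Gamma_x(\alpha,\alpha)\big)+O(\lambda)\Big).
\]
The function $F(x)=|\alpha|_{g(x)}^4+|\beta+\frac12\Gamma_x(\alpha,\alpha)|_{g(x)}^2$ is uniformly bounded with its derivatives. It has a uniform positive lower bound, since $|\beta|$ is close to $1$ when $\alpha$ is small. Therefore
\[
 \ell=2\log\lambda+\sigma+\overline\sigma+\tfrac12\log F(x)+O(\lambda).
\]
For small $\rho$, this shows that $P$ is comparable to $\lambda^2$, and it gives \eqref{d1} and the first part of \eqref{d2}.

Replacing $\lambda$ by $-\lambda$ interchanges $Y_+$ and $Y_-$. So $\widehat\omega$ is even in $\lambda$, and it equals $\omega$ at $\lambda=0$. Hence $\widehat\omega=\omega+O(\lambda^2)$, which is the second part of \eqref{d2}.
\end{proof}

The next proposition is the main step.

\begin{pro}\label{threepoint}
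There are constants $N$ and $K$, depending only on $(X,\omega)$ and the norms $\|\psi_\nu\|_{\C^{1,1}}$, such that for every admissible triple and every $t\in[0,1]$,
\begin{equation}\label{key}
 \tfrac12\big(\Phi(y_+,t)+\Phi(y_-,t)\big)\leq\Phi(x,t)+K\,P(x,y_+,y_-)\,\Phi(x,t)^N .
\end{equation}
\end{pro}

\begin{proof}
Put $N=3C_0B$. Then choose $K>B/\rho$ so large that
\begin{equation}\label{choice}
 K\geq\sup|\nabla\psi_\nu|+\sup|\nabla^2\psi_\nu|\quad(\nu=0,1),\qquad
 \delta:=C_0\Big(\frac1K+\sqrt{\frac BK}\,\Big)\leq\frac1{8N}.
\end{equation}
For $m>0$ and $P\geq0$, let $S(m,P)\in(0,m]$ be the unique positive root of
\[
 S+KPS^N=m .
\]
It is continuous in $(m,P)$ and increasing in $m$. Define
\[
 v(x,t)=\max_{y_+,y_-}S\Big(\tfrac12\big(\Phi(y_+,t)+\Phi(y_-,t)\big),\,P(x,y_+,y_-)\Big),
\]
the maximum being over admissible triples. The function $\Phi$ is usc, and the admissible triples with $x$ in a compact set form a compact set. So the maximum is attained and $v$ is usc. The choice $y_\pm=x$ shows that $1\leq\Phi\leq v\leq B$. Inequality \eqref{key} says that $v\leq\Phi$, so it suffices to prove that $v\in\FF$.

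Taylor's formula along geodesics, with $|a|^2\leq P$ and $|b|\leq P\leq1$, gives
\[
 \tfrac12\big(\psi_\nu(y_+)+\psi_\nu(y_-)\big)\leq\psi_\nu(x)+KP\leq\psi_\nu(x)+KP\psi_\nu(x)^N .
\]
Thus $v(\cdot,\nu)\leq\psi_\nu$.

To see that $v$ is $\omega$-psh we use (F2). Let $q$ touch $v$ from above at an interior point $o=(x_0,w_0)$ of $X\times\Sigma$, and let $y_\pm$ attain the maximum there. If $P(x_0,y_+,y_-)=0$, then $q$ also touches $\Phi$ from above at $o$, and so $\omega+dd^cq\geq0$ at $o$. Otherwise $0<P\leq B/K<\rho$, because $KPq^N\leq B$ and $q\geq1$ at $o$. Take $Y_\pm$ from Lemma \ref{dilate}.

Substitute for $\sigma$ a holomorphic function $\sigma(x,w)$, affine in local coordinates, such that
\begin{equation}\label{critical}
 \sigma=0\quad\text{and}\quad\partial_x\ell+\ell_\sigma\,d\sigma+N\,\frac{\partial q}{q}=0\qquad\text{at }o .
\end{equation}
This is possible since $\ell_\sigma\neq0$. Now $Y_\pm$, $\ell$, $\widehat\omega$ and $\eta$ live on a neighborhood of $o$ in $X\times\Sigma$, and \eqref{d2} is preserved by this holomorphic substitution. Write $\theta=q^{-2}\,i\,\partial q\wedge\overline\partial q$. By \eqref{d1} and \eqref{critical},
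\begin{equation}\label{eta}
 \eta\leq8\,(C_0\,\omega+N^2\theta)\qquad\text{at }o .
\end{equation}

Let $E=Ke^\ell q^N$. Since $q\geq v$, the definition of $v$ gives
\[
 q+E\geq\tfrac12\big(\Phi(Y_+,t)+\Phi(Y_-,t)\big)
\]
near $o$, with equality at $o$. The right side is $\widehat\omega$-psh, because the maps $(x,w)\mapsto(Y_\pm,w)$ are holomorphic. Hence $\widehat\omega+dd^c(q+E)\geq0$ at $o$. By \eqref{critical} we have $dE=0$ at $o$, so at that point
\[
 dd^cE=E\,dd^c\log E=E\Big(dd^c\ell+\frac Nq\,dd^cq-N\theta\Big).
\]
Inserting \eqref{d2} and using $P\leq E/K\leq B/K$, we find at $o$
\[
 0\leq\omega+\Big(1+\frac{NE}q\Big)dd^cq+E\big(2C_0\,\omega+\delta\eta-N\theta\big).
\]
By \eqref{choice} and \eqref{eta}, $\delta\eta\leq C_0\,\omega+N\theta$. The last bracket is therefore at most $3C_0\,\omega\leq(N/q)\,\omega$, and we conclude that
\[
 0\leq\Big(1+\frac{NE}q\Big)(\omega+dd^cq)\qquad\text{at }o .
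\]
Thus $v\in\FF$.
\end{proof}

\begin{proof}[Proof of \eqref{space}]
In a chart, \eqref{log} gives $P(x,x+\xi,x-\xi)\leq C|\xi|^2$ for $|x|\leq1$ and small $\xi$. So \eqref{key} implies
\[
 \Phi(x+\xi,t)+\Phi(x-\xi,t)-2\Phi(x,t)\leq C|\xi|^2 .
\]
Hence, for each fixed $t$ and each constant real unit vector $e$, we have $\partial_e^2\Phi\leq C$ as distributions. Since $\Phi(\cdot,t)$ is $\omega$-psh, we also have $\partial_e^2\Phi+\partial_{Je}^2\Phi\geq-C$. Thus $\partial_e^2\Phi$ is bounded on both sides, and by polarization so are all second derivatives in $x$. It follows that $\Phi(\cdot,t)$ agrees almost everywhere with a $\C^{1,1}$ function. They agree everywhere, because an $\omega$-psh function is the limit of its averages over small balls. Interpolation with $1\leq\Phi\leq B$ bounds the gradient, and \eqref{c0} bounds $\dot\Phi$.
\end{proof}

\section{Estimate up to $\C^{1,1}$ in the time direction}\label{sectime}

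In this section constants may depend on the data listed for $C_2$. They do not depend on the center of the chart.

\subsubsection*{Step 1: The tangential-normal estimate}
Let $u=\Phi-\underline\Phi$. This function is $\Theta_\Psi$-psh, nonnegative, and zero at $t=0,1$. Fix a chart. By \eqref{space}, $u$ is Lipschitz in $x$ on $\{|x|\leq2\}$, with some constant $L_0$. For $|\xi|\leq1$, let $T_\xi(x,w)=(x+\xi,w)$. The coefficients of $\Theta_\Psi$ are uniformly Lipschitz, so \eqref{kappa} gives
\[
 T_\xi^*\Theta_\Psi+L_0|\xi|\,dd^c|x|^2\leq(1+C|\xi|)\,\Theta_\Psi\qquad\text{for }|x|\leq1 .
\]
Consequently
\[
 v=\underline\Phi+\frac{u(x+\xi,t)-L_0|\xi|\,|x|^2}{1+C|\xi|}
\]
is $\omega$-psh over $D=\{|x|<1\}\times(0,1)$. The numerator is at most $u$ when $|x|=1$ and when $t=0,1$. As $u\geq0$, we get $v\leq\Phi$ on $\overline D\setminus D$. Lemma \ref{compare} at $x=0$, together with \eqref{c0}, yields
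\[
 u(\xi,t)-u(0,t)\leq C|\xi|\,u(0,t)\leq CA\,|\xi|\,t(1-t).
\]
Every point is the center of a chart, so
\begin{equation}\label{mixed}
 |\nabla_Xu|_\omega\leq Ct(1-t)\qquad\text{on }X\times[0,1].
\end{equation}

\subsubsection*{Step 2: The double normal estimate}
Let $f=\Phi-\psi_0=u+t(\psi_1-\psi_0)+At(t-1)$. By \eqref{c0}, \eqref{mixed} and \eqref{kappa}, there are $L\geq2M$ and $c>0$ such that, for $|x|\leq1$ in any chart,
\[
 |f|\leq Mt,\qquad |f(x,t)-f(0,t)|\leq Lt|x|,\qquad \omega+dd^c\psi_0\geq c\,dd^c|x|^2 .
\]
For $0<h<\frac12$, consider on $D=\{|x|<1\}\times(0,2h)$ the function
\[
 v=\psi_0+\frac t{2h}f(0,2h)-c|x|^2+c\Big(\max\Big\{|x|-\frac{Lt}{2c},\,0\Big\}\Big)^2-\frac{L^2h^2}c .
\]
The squared maximum is convex in $(x,t)$, so $v$ is $\omega$-psh. Bounding that square by $(|x|-Lt/2c)^2$ and using $t\leq2h$, we obtain
\[
 v-\psi_0\leq\frac t{2h}f(0,2h)-Lt|x|\qquad\text{on }\overline D .
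\]
The right side is at most $f$ at $t=0$ and at $t=2h$. For $|x|=1$ it is at most $(M-L)t\leq-Mt\leq f$. So Lemma \ref{compare} applies, and $v(0,h)\leq\Phi(0,h)$. Since the center is arbitrary, this says that
\begin{equation}\label{normal}
 \tfrac12\big(\Phi(x,0)+\Phi(x,2h)\big)-\Phi(x,h)\leq Ch^2\qquad\text{for all }x\in X .
\end{equation}
Replacing $t$ by $1-t$ gives the same inequality at the other end.

\subsubsection*{Step 3: The full Hessian}
The function
\[
 v=\tfrac12\big(\Phi(x,t+h)+\Phi(x,t-h)\big)-Ch^2
\]
is $\omega$-psh over $X\times(h,1-h)$. By Step 2, $v\leq\Phi$ at $t=h$ and $t=1-h$. Lemma \ref{compare} gives $v\leq\Phi$ in between. Letting $h\to0$, we get $0\leq\ddot\Phi\leq2C$ as distributions.

In a chart with coordinates $z_1,\dots,z_n$, the positive current $\omega+dd^c\Phi$ now has bounded diagonal coefficients, by \eqref{space} and $\Phi_{w\overline w}=\frac14\ddot\Phi$. By positivity, its coefficients $\Phi_{z_j\overline w}=\frac12\partial_{z_j}\dot\Phi$ are bounded too. As $\Phi$ is real, these control all mixed derivatives in $x$ and $t$. Hence all derivatives of $\Phi$ of order at most two are uniformly bounded on the convex set $\{|x|<1\}\times(0,1)$, and $\Phi$ is $\C^{1,1}$ up to the boundary.

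In these coordinates $\Theta_\Psi$ is uniformly equivalent to the Euclidean metric and has bounded Christoffel symbols. This proves \eqref{full}.

\subsubsection*{Step 4: Proof of Theorem \ref{main}}
It remains to check the first equation in \eqref{geo}. For a $\C^{1,1}$ function the Monge--Amp\`ere measure is computed pointwise almost everywhere. By Rademacher's theorem, $\Phi$ has a second order Taylor polynomial $Q(x,t)$ at almost every interior point $p$. Suppose that $\omega+dd^cQ>0$ at such a point, and let $d$ be the coordinate distance from $p$ in $(x,t)$. Fix $\epsilon>0$ so small that $Q-\epsilon d^2$ is $\omega$-psh near $p$. For small $h$, the function
\[
 v=Q+\epsilon\big(\tfrac12h^2-d^2\big)
\]
is at most $\Phi$ on $\{d=h\}$, because $\Phi-Q=o(d^2)$. But $v(p)>\Phi(p)$, which contradicts Lemma \ref{compare}. So the semipositive form $\omega+dd^c\Phi$ is degenerate almost everywhere, and $(\omega+dd^c\Phi)^{n+1}=0$. \qed

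\section{Nonexistence of a full Hessian bound by the $\C^{1,1}$ norms}\label{secexample}

We prove Theorem \ref{example}. In the spirit of \cite{Se,Do}, we prescribe one leaf of the Monge--Amp\`ere foliation. Its speed at the boundary is governed by harmonic conjugation, which is unbounded on $L^\infty$.

Let $\omega=dd^c|z|^2$ on $\CC^n$, and identify $\CC$ with the $z_1$-axis. We construct $U_\nu=|z|^2+\psi_\nu$, depending on an integer $j\geq1$ and on a small fixed $\delta>0$. All bounds $O(\delta)$ are uniform in $j$. Let $\chi$ be a compactly supported smooth function equal to $1$ on $\{|z|\leq2\}$.

\subsubsection*{Step 1: The boundary data}
For $y\in\RR$ put $k(y)=\delta(y^2+j^{-2})^{1/2}$. Define a smooth function $\phi$ on $\RR$ by $\phi(0)=0$ and $\phi'(y+k(y))=-4k(y)$, and set
\[
 U_0=|z|^2+\chi(z)\,\phi(\im z_1).
\]
Then $\|\psi_0\|_{\C^2}=O(\delta)$. Let $F$ be holomorphic on the unit disc and smooth on its closure, with $\im F(e^{-is})=k(\sin s)$ and $\re F(0)=0$. The boundary values of $\im F$ have Lipschitz norm $O(\delta)$, so $\sup|F|=O(\delta)$. On $\Sigma$ define
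\[
 f(w)=-e^{-w}+F(e^{-w}),\qquad \zeta(w)=-e^{w}+F(e^{-w}).
\]
At $t=0$ we have $\im f=\sin s+k(\sin s)$, and hence $\partial_{z_1}U_0(f)=\overline f+2ik(\sin s)=\zeta$.

Fix a smooth, radial, uniformly convex function $U_*$ on $\CC^n$ that equals $e^2|z|^2$ for $|z|\leq1$ and $|z|^2+\mathrm{const}$ for large $|z|$. At $t=1$, Cauchy's estimates show that $f$ parametrizes an embedded curve $O(\delta)$-close to the circle $|z_1|=e^{-1}$, and that $\zeta-\partial_{z_1}U_*(f)=O(\delta)$, in every $\C^m$ norm. The form $2\re(\zeta\,df)$ is closed on $\Sigma$ and exact on $\{t=0\}$, so it is exact on $\{t=1\}$. Thus the covector field $2\re\big((\zeta-\partial_{z_1}U_*)\,dz_1\big)$ along the curve has zero period. It is therefore the differential, along the curve, of a smooth function $\phi_1(z_1)$ with $\|\phi_1\|_{\C^2}=O(\delta)$: integrate the tangential component, extend affinely in the normal direction, and cut off. Put $U_1=U_*+\chi\phi_1$.

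For small $\delta$, the functions $U_0,U_1$ are convex with Hessians bounded below by a positive constant independent of $j$. The potentials $\psi_0,\psi_1$ have the properties required in Theorem \ref{example}, and
\begin{equation}\label{leaf}
 dU_\nu=2\re\big(\zeta(w)\,dz_1\big)\quad\text{at }z=f(w),\quad\text{when }t=\nu .
\end{equation}

\subsubsection*{Step 2: The geodesic along the graph of $f$}
Let $\Phi$ be any bounded $\C^{1,1}$ solution of \eqref{geo}, and put $U=|z|^2+\Phi$. Let $H$ be the harmonic function on $\Sigma$ equal to $U_\nu(f)-2\re(\zeta f)$ at $t=\nu$. The function
\[
 V(z,w)=2\re\big(\zeta(w)z_1\big)+H(w)
\]
is pluriharmonic. By \eqref{leaf} and convexity, $V\leq U$ at $t=0,1$. Also $V\leq U$ for large $|z|$. A bounded psh function with zero Monge--Amp\`ere measure on a bounded domain is maximal \cite{BT}, so $V\leq U$ everywhere.

On the graph $z=f(w)$, the function $U-V$ is subharmonic, nonnegative and zero on $\partial\Sigma$, so it vanishes. The graph thus consists of minima of $U-V$, and $\partial_{z_1}U(f(w),t)=\zeta(w)$. Equivalently,
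\[
 \partial_{z_1}\Phi(f(w),t)-\partial_{z_1}\Phi(f(w),0)=\zeta(w)-\partial_{z_1}U_0(f(w)).
\]
The left side is bounded in modulus by $2t\|\Phi_{z_1\overline w}\|_{L^\infty}$. The right side is smooth and vanishes at $t=0$. There its $t$-derivative is twice its $\overline w$-derivative, namely $-2(U_0)_{z_1\overline z_1}\overline{f'}$. Since $(U_0)_{z_1\overline z_1}\geq\frac12$ for small $\delta$,
\[
 \|\Phi_{z_1\overline w}\|_{L^\infty}\geq\tfrac12\sup_{t=0}|f'| .
\]
As $j\to\infty$, the functions $\frac d{ds}k(\sin s)$ converge in $L^2$ to $\delta\operatorname{sgn}(\sin s)\cos s$. This limit has a jump, so its conjugate function has a logarithmic singularity. Conjugation is continuous on $L^2$, so $\sup|F'|\to\infty$, and hence $\sup_{t=0}|f'|\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

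\bibitem{Be} R. J. Berman, \emph{On the optimal regularity of weak geodesics in the space of metrics on a polarized manifold}, arXiv:1405.6482.

\bibitem{BD} R. J. Berman and J.-P. Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296, Birkh\"auser, 2012, 39--66.

\bibitem{Bn} B. Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. \textbf{200} (2015), 149--200.

\bibitem{Bl1} Z. B\l ocki, \emph{A gradient estimate in the Calabi--Yau theorem}, Math. Ann. \textbf{344} (2009), 317--327.

\bibitem{Bl2} Z. B\l ocki, \emph{On geodesics in the space of K\"ahler metrics}, Advances in Geometric Analysis, Adv. Lect. Math. 21, International Press, 2012.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

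\bibitem{Ch} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. \textbf{56} (2000), 189--234.

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE \textbf{3} (2017), Paper No. 15.

\bibitem{DL} T. Darvas and L. Lempert, \emph{Weak geodesics in the space of K\"ahler metrics}, Math. Res. Lett. \textbf{19} (2012), 1127--1135.

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Contributions to Complex Analysis and Analytic Geometry, Vieweg, 1994, 105--126.

\bibitem{DR} E. Di Nezza and A. Rashkovskii, \emph{Regularity of rooftop envelopes}, arXiv:2604.18855.

\bibitem{Do} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, vol. 196, 1999, 13--33.

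\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1059--1094.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{LV} L. Lempert and L. Vivas, \emph{Geodesics in the space of K\"ahler metrics}, Duke Math. J. \textbf{162} (2013), 1369--1381.

\bibitem{Se} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. \textbf{114} (1992), 495--550.

\bibitem{WY} D. Wu and S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{33} (2020), 103--133.

\bibitem{Y1} Q. Yao, \emph{Geodesic equations on asymptotically locally Euclidean K\"ahler manifolds}, arXiv preprint, July 2023.

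\bibitem{Y2} Q. Yao, \emph{Asymptotic behavior of homogeneous complex Monge--Amp\`ere equations on ALE K\"ahler manifolds}, arXiv:2509.13609.

\end{thebibliography}

\end{document}
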